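\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\crit}{\textup{crit}}
\newcommand{\conf}{\textup{conf}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Short proofs of blowup and global existence for semilinear
  generalized Tricomi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Witt, and Yin proved two theorems on the equation
$\p_t^2u-t^m\Delta u=|u|^p$ in dimensions $n\ge3$: nonnegative data
lead to blowup if $1<p<p_{\crit}(m,n)$, and data that are small in the
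critical Sobolev norm lead to global solutions if $p>p_{\conf}(m,n)$.
We give short proofs of both, under the original hypotheses. They use
no special functions, no Littlewood--Paley inequality, and no
fractional chain or Leibniz rule. Blowup rests on a first-order
inequality for the product $hh'$, where $h$ is a weighted average of
$u$. For $m\ge2$, the homogeneous Strichartz estimate follows from the
inequalities of Sobolev and Minkowski, without any dispersive estimate.
For $m=1$, one subtracts a free wave and argues in the same way for the
remainder.
\end{abstract}

\noindent
\textbf{Keywords.} Generalized Tricomi equation, blowup, global
existence, Strichartz estimate, finite propagation speed.

\noindent
\textbf{2020 Mathematics Subject Classification.} 35L71, 35L80, 35B44.

%% -------------------------------------------------------------------

\section{Introduction}

The subject of this paper is the Cauchy problem
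\begin{equation}\label{eq:main}
\left\{ \enspace
\begin{aligned}
&\p_t^2u-t^m\Delta u=|u|^p, && (t,x)\in\R^{n+1}_+=(0,\infty)\times\R^n,\\
&u(0,\cdot)=u_0,\quad \p_tu(0,\cdot)=u_1.
\end{aligned}
\right.
\end{equation}
Throughout, $n\ge3$ and $m\ge1$ are integers, $p>1$, $M>0$ is fixed,
and $u_0,u_1\in C_0^\infty(B(0,M))$ are real-valued. A global weak
solution is a function $u\in L^p_{\rm loc}([0,\infty)\times\R^n)$ such
that, for all $\psi\in C_0^\infty([0,\infty)\times\R^n)$,
\begin{equation}\label{eq:weak}
\iint u\,(\p_t^2\psi-t^m\Delta\psi)\,dxdt=\iint|u|^p\psi\,dxdt
+\int(u_1\psi-u_0\p_t\psi)\big|_{t=0}\,dx.
\end{equation}
Our aim is to give simpler proofs of the two main theorems of He, Witt,
and Yin \cite{HWY1} on this problem.

\medskip

We begin with some background. First, for $m=0$ one has the semilinear
wave equation and the Strauss conjecture. Its blowup part in high
dimensions is due to Sideris \cite{Sid} and, at the critical power, to
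Yordanov and Zhang \cite{YZ}. Small data solutions above the conformal
power were constructed by Lindblad and Sogge \cite{LS}.

Second, for $m\ge1$, Yagdjian \cite{Yag} obtained a range of blowup and
a range of global existence, with a gap between them. The two exponents
relevant here were introduced in \cite{HWY1}. To write them down, put
\[
\ell=\frac{m+2}{2},\qquad \kappa=\frac1{m+2},\qquad N=\ell n+1,\qquad
\phi(t)=\frac{t^\ell}{\ell},
\]
\[
q_0=\frac{2N}{N-2},\qquad p_0=\frac{2N}{N+2}.
\]
Then $p_{\conf}(m,n)=\frac{N+2}{N-2}=q_0/p_0$, and $p_{\crit}(m,n)$ is
the positive root of
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(p)&=(p-1)\bigl((N-2)p+2\ell\bigr)-4p\\
&=\Bigl((m+2)\frac n2-1\Bigr)p^2
+\Bigl((m+2)\Bigl(1-\frac n2\Bigr)-3\Bigr)p-(m+2).
\end{aligned}
\end{equation}
Since $Q(1)<0<\frac{8\ell}{N-2}=Q(p_{\conf})$, we have
$1<p_{\crit}<p_{\conf}$. The range between the two exponents is the
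subject of \cite{HWY2} and is not considered here. The following are
Theorems~1.1 and~1.2 of \cite{HWY1}.

\begin{theorem}[Blowup]\label{thm1}
Assume that $1<p<p_{\crit}(m,n)$ and that $u_0$, $u_1$ are nonnegative
and not identically zero. Then \eqref{eq:main} has no global solution in
$C([0,\infty),H^1(\R^n))\cap C^1([0,\infty),L^2(\R^n))$.
\end{theorem}

\begin{theorem}[Global existence]\label{thm2}
Put $p_*=\frac{(m+2)(n-2)+6}{(m+2)(n-2)-2}$ and assume one of the
following:
\begin{enumerate}[{\rm (i)}]
\item $p_{\conf}(m,n)<p\le p_*$;
\item $p>p_*$ is an integer, and $\pm u^p$ takes the place of $|u|^p$
  in \eqref{eq:main} and \eqref{eq:weak}.
\end{enumerate}
Let $s=\frac n2-\frac{4}{(m+2)(p-1)}$ and $r=\frac{(m+2)n+2}{4}(p-1)$.
There is an $\ve_0>0$ such that, if
\[
\|u_0\|_{H^s}+\|u_1\|_{H^{s-\frac2{m+2}}}\le\ve_0,
\]
then \eqref{eq:main} has a global weak solution $u\in L^r(\R^{n+1}_+)$.
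\end{theorem}

\begin{remark}
Our $\ve_0$ depends only on $m,n,p$ and, when $s<2\kappa$, on $M$. The
last dependence cannot be avoided. Take $u_0=0$ and $\psi=\zeta^k$ in
\eqref{eq:weak}, with $0\le\zeta\in C_0^\infty$ and an integer
$k\ge2p/(p-1)$. Young's inequality then bounds $\int u_1\psi(0,x)\,dx$
in terms of $\psi$ alone. So some data $(0,g)$ have no global weak
solution. By scaling, neither do the data
$(0,\lambda^{1+2/(p-1)}g(\lambda^\ell x))$, whose $L^2$ norm
$\lambda^{\ell(2\kappa-s)}\|g\|_{L^2}$ tends to $0$ with $\lambda$.
\end{remark}

Both theorems have been revisited. The proof of Theorem~\ref{thm1} in
\cite{HWY1} uses a modified Bessel function and a blowup lemma for
ordinary differential inequalities. Lin and Tu \cite{LT} use confluent
hypergeometric functions and an iteration, and they also reach
$p=p_{\crit}$. The shortest approach known to us is the test function
method of Ikeda, Sobajima, and Wakasa \cite{ISW}, which was adapted to
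time-dependent speeds by Ikeda, Lin, and Tu \cite{ILT} and by Sobajima,
Tsutaya, and Wakasugi \cite{STW}. It still requires a special solution
of $\lambda''=t^m\lambda$ with sharp asymptotics, taken from Bessel
functions or from the Liouville--Green theory. As for
Theorem~\ref{thm2}, the proof in \cite{HWY1} and the later one by Ruan,
Witt, and Yin \cite[Remark~1.2]{RWY} write the propagator as a Fourier
integral operator with confluent hypergeometric amplitude. They estimate
its dyadic pieces by stationary phase and reassemble them by
Littlewood--Paley theory. In \cite{HWY1}, the nonlinearity is then
handled by the fractional chain and Leibniz rules.

Our proofs rest on two observations. For blowup, no special solution is
needed. A weighted average $h$ of $u$ satisfies $h''\ge t^mh$, hence
$(hh')'\ge2t^{m/2}hh'$, and two integrations give the sharp lower bound
for $h$. The weight comes from \cite{YZ}, the equation for $h$ also
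appears in \cite{LT}, and we finish with a cutoff in time as in
\cite{Zha,ISW}. (The derivative of such a product is used in \cite{STW}
to fix the sign of the special solution.)

For global existence, the symbol of the propagator is a dilate of a
single function of $t$ which decays like $t^{-m/4}$. If this function is
in $L^q$, the $L^q$ Strichartz estimate follows from Sobolev's and
Minkowski's inequalities, much as for the heat equation. This settles
every $m\ge2$. For $m=1$, the part of the function that is not in $L^q$
gives an exact free wave, to which the $TT^*$ method (cf.\ \cite{Str})
applies. The remaining devices are borrowed. They are the
Christ--Kiselev argument \cite{CK}, in the step function form of
\cite{KT,HHK}, the measuring of smoothness by differences as in
\cite{GV}, and contraction in a weaker norm as in \cite{LS,HWY1}. We
prove what we need of them.

Apart from the classical inequalities and complex interpolation, we use
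only two facts without proof. One is finite propagation speed for smooth
solutions of linear wave equations. The other, needed only for $m=1$, is
the decay estimate \eqref{eq:disp} for free waves.

\medskip

Theorem~\ref{thm1} is proved in \S2. The linear estimates occupy \S3,
and Theorem~\ref{thm2} is deduced from them in \S4.

%% -------------------------------------------------------------------

\section{Proof of Theorem~\ref{thm1}}

The following lemma replaces the special solution.

\begin{lemma}\label{lem:h}
Let $h\in C^2([0,\infty))$ satisfy $h''\ge t^mh$, $h(0)>0$, and
$h'(0)>0$. Then there is a $c>0$ such that
$h(t)\ge c\,t^{-m/4}e^{\phi(t)}$ for $t\ge1$.
\end{lemma}

\begin{proof}
As long as $h$ is positive, it is convex and therefore increasing. So
$h>0$ on $[0,\infty)$, and
\[
(hh')'\ge(h')^2+t^mh^2\ge2t^{m/2}hh'=2\phi'\,hh'.
\]
Thus $hh'\ge c_0e^{2\phi}$ with $c_0=h(0)h'(0)$. Since $\phi'$ is
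increasing,
\[
h(t)^2\ge2c_0\int_0^te^{2\phi}\,d\tau
\ge\frac{c_0}{\phi'(t)}\int_0^t2\phi'e^{2\phi}\,d\tau
=c_0\,t^{-m/2}\bigl(e^{2\phi(t)}-1\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $u$ is a global solution in the stated class. As
$2<q_0<\frac{2n}{n-2}$, we have $u\in C([0,\infty),L^{q_0}(\R^n))$.
Moreover,
\begin{equation}\label{eq:supp}
u(t,x)=0\quad\text{for }|x|>M+\phi(t).
\end{equation}
This property is taken for granted in \cite{HWY1} and is a hypothesis in
\cite{LT}. For completeness we prove it in Lemma~\ref{lem:supp}, which
does not depend on the present section. Set
\[
G(t)=\int u\,dx,\qquad h(t)=\int u\varphi\,dx,\qquad
H(t)=\int|u|^p\,dx,
\]
where $\varphi(x)=\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\,d\omega$.
Since $p<q_0$, the function $H$ is continuous. Since
$\Delta\varphi=\varphi$, the equation shows that $G,h\in C^2$ and
\[
G''=H,\qquad h''=t^mh+\int|u|^p\varphi\,dx\ge t^mh.
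\]
We bound $H$ from below by means of $h$, and from above by means of $G$.
Write $p'=p/(p-1)$.

Polar coordinates on the sphere give
\[
\varphi(x)\le Ce^{|x|}\int_0^2e^{-|x|y}y^{\frac{n-3}2}\,dy
\le C(1+|x|)^{-\frac{n-1}2}e^{|x|}.
\]
For real $a$ and $0\le\rho\le R$, one has
$(1+\rho)^a\le(1+R)^a(1+R-\rho)^{|a|}$. Consequently,
\[
\int_{|x|\le R}\varphi^{p'}dx
\le C\int_0^R(1+\rho)^{(n-1)(1-\frac{p'}2)}e^{p'\rho}\,d\rho
\le C(1+R)^{(n-1)(1-\frac{p'}2)}e^{p'R}.
\]
Take $R=M+\phi(t)$. The assumptions on the data make Lemma~\ref{lem:h}
applicable, and H\"older's inequality yields, for $t\ge1$,
\begin{equation}\label{eq:low}
H(t)\ge h(t)^p\Bigl(\int_{|x|\le R}\varphi^{p'}dx\Bigr)^{1-p}
\ge c\,t^{-\frac{mp}4+\ell(n-1)(1-\frac p2)}
=c\,t^{N-1-\ell-\frac{N-2}2p}.
\end{equation}

Next let $\eta(t)=\bigl((t-1)(2-t)\bigr)_+^{2p'}$, so that $\eta\in C^2$
and $|\eta''|\le C\eta^{1/p}$. For $T\ge1$, put
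$J=\int H(t)\eta(t/T)\,dt$. The part of the support of $u$ in
$T\le t\le2T$ has measure at most $CT^N$. Hence
\[
J=T^{-2}\int G(t)\eta''(t/T)\,dt
\le CT^{-2}\iint|u|\,\eta(t/T)^{1/p}\,dxdt\le CT^{-2+N/p'}J^{1/p}.
\]
Together with \eqref{eq:low}, this gives
\[
c\,T^{N-\ell-\frac{N-2}2p}\le J\le CT^{N-2p'}.
\]
By \eqref{eq:Q}, this says that $T^{-Q(p)/(2(p-1))}$ is bounded for
$T\ge1$. That is impossible, because $Q(p)<0$.
\end{proof}

%% -------------------------------------------------------------------

\section{Strichartz estimates for the operator $\p_t^2-t^m\Delta$}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^{n+1}_+)$. For $|a|<n/2$,
$\dot H^a$ is the space of $f$ with $|\xi|^a\hat f\in L^2(\R^n)$. Put
\[
s(q)=\frac n2-\frac{N}{\ell q},\qquad\text{so that}\quad s(q_0)=\kappa.
\]
Let $y_0$, $y_1$ be the solutions of $y''+t^my=0$ with
$y_0(0)=y_1'(0)=1$ and $y_0'(0)=y_1(0)=0$; their Wronskian is $1$. Let
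$Y_j(t)$ be the Fourier multiplier with symbol $y_j(t|\xi|^{1/\ell})$.
By variation of constants, the solution of
\begin{equation}\label{eq:lin}
\p_t^2u-t^m\Delta u=F,\qquad u(0,\cdot)=u_0,\quad\p_tu(0,\cdot)=u_1
\end{equation}
with $F\in C_0^\infty(\R^{n+1}_+)$ is $u=v+EF$, where
\begin{gather}
v(t)=Y_0(t)u_0+Y_1(t)|D|^{-2\kappa}u_1,\notag\\
EF(t)=Y_1(t)g_0(t)-Y_0(t)g_1(t),\qquad
g_j(t)=|D|^{-2\kappa}\int_0^tY_j(\tau)F(\tau)\,d\tau.\label{eq:E}
\end{gather}
All we need to know about $y_j$ comes from Liouville's substitution.

\begin{lemma}\label{lem:ode}
For $y=y_0$ or $y_1$, there are constants $c_\pm$ such that
\[
y(t)=t^{-m/4}\bigl(c_+e^{i\phi(t)}+c_-e^{-i\phi(t)}+O(t^{-\ell})\bigr)
\quad\text{as }t\to\infty.
\]
\end{lemma}

\begin{proof}
Let $T=\phi(t)$, $\gamma=\frac m{4\ell}\in(0,1)$, and
$z(T)=T^\gamma y(t)$. Then $z''+z=\gamma(\gamma-1)T^{-2}z$. The function
$\zeta=e^{-iT}(z'+iz)$ satisfies $|\zeta'|=|z''+z|\le T^{-2}|\zeta|$. By
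Gronwall's inequality it is bounded for $T\ge1$, and so
$\zeta=\zeta_\infty+O(1/T)$ for some constant $\zeta_\infty$. It remains
to note that $z=\operatorname{Im}(e^{iT}\zeta)$.
\end{proof}

The main step is the next estimate, which ignores all oscillation.

\begin{lemma}\label{lem:SM}
If $2\le q<\infty$ and $b\in L^q(0,\infty)$, then
\[
\|b(t|D|^{1/\ell})f\|_q\le C\,\|b\|_{L^q}\|f\|_{\dot H^{s(q)}}.
\]
\end{lemma}

\begin{proof}
By the Sobolev embedding $\dot H^{n/2-n/q}\subset L^q(\R^n)$ and
Minkowski's inequality, the left-hand side is at most
\[
C\bigl\||\xi|^{\frac n2-\frac nq}\,b(t|\xi|^{1/\ell})\hat f(\xi)
\bigr\|_{L^q_tL^2_\xi}
\le C\bigl\||\xi|^{\frac n2-\frac nq}\,b(t|\xi|^{1/\ell})\hat f(\xi)
\bigr\|_{L^2_\xi L^q_t}.
\]
Finally,
$\|b(t|\xi|^{1/\ell})\|_{L^q_t}=|\xi|^{-1/(\ell q)}\|b\|_{L^q}$ and
$\frac n2-\frac nq-\frac1{\ell q}=s(q)$.
\end{proof}

\begin{lemma}\label{lem:hom}
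For $q_0\le q<\infty$ and $j=0,1$, one has
$\|Y_j(t)f\|_q\le C\,\|f\|_{\dot H^{s(q)}}$.
\end{lemma}

\begin{proof}
If $q>4/m$, then $y_j\in L^q$ by Lemma~\ref{lem:ode}, and
Lemma~\ref{lem:SM} applies. Since $q_0>2$, the proof is complete for
$m\ge2$.

Let $m=1$. Then $N=\frac{3n}2+1>4$, $q_0<4$, and $s(q_0)=\frac13$. The
case $q>4$ is done and $s(q)$ is affine in $1/q$, so by complex
interpolation it suffices to treat $q=q_0$. Write
\[
y_j(t)=t^{-1/4}\bigl(c_+e^{i\phi(t)}+c_-e^{-i\phi(t)}\bigr)+b(t).
\]
The remainder $b$ is $O(t^{-1/4})$ near $0$ and $O(t^{-7/4})$ near
$\infty$. It therefore lies in $L^{q_0}$, and Lemma~\ref{lem:SM} takes
care of it. The other two terms contribute $c_\pm U_\pm|D|^{1/3}f$,
where
\[
U_\pm=t^{-1/4}|D|^{-1/2}e^{\pm i\phi(t)|D|}.
\]
By duality, it remains to show that $\|U_\pm^*F\|_{L^2}\le C\|F\|_{p_0}$
for $F\in C_0^\infty(\R^{n+1}_+)$.

We use the classical decay estimate for free waves (see, e.g.,
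\cite[Section~8.1]{BCD}): for $\beta\in C_0^\infty(\R^n\setminus\{0\})$
and $T\in\R$,
\begin{equation}\label{eq:disp}
\|\beta(D)e^{iT|D|}\|_{L^1\to L^\infty}\le C_\beta(1+|T|)^{-\frac{n-1}2}.
\end{equation}
Interpolating with the $L^2$ bound and rescaling, we get, for
$\lambda>0$,
\[
\|\beta(D/\lambda)|D|^{-1}e^{iT|D|}\|_{L^{p_0}\to L^{q_0}}
\le C\lambda^\delta(1+\lambda|T|)^{-\frac{n-1}N},\qquad
\delta=\frac{2n}N-1=\frac{N-4}{3N}.
\]
As $0<\delta<\frac{n-1}N$, summing over a dyadic partition of unity
shows that $|D|^{-1}e^{iT|D|}$ maps $L^{p_0}$ to $L^{q_0}$ with norm at
most $C|T|^{-\delta}$. Expanding the square, we find
\[
\|U_\pm^*F\|_{L^2}^2\le C\iint(t\tau)^{-1/4}|\phi(t)-\phi(\tau)|^{-\delta}
\|F(t)\|_{L^{p_0}}\|F(\tau)\|_{L^{p_0}}\,dtd\tau.
\]
Substitute $t=e^a$, $\tau=e^{a'}$, and let
$g(a)=e^{a/p_0}\|F(e^a)\|_{L^{p_0}}$. Because
$\frac1{q_0}-\frac14=\frac{3\delta}4$, the right-hand side becomes
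\[
C\iint_{\R^2}\bigl|\sinh\tfrac34(a-a')\bigr|^{-\delta}g(a)g(a')\,dada'.
\]
The kernel is in $L^{q_0/2}(\R)$, since
$0<\frac{\delta q_0}2=\frac{N-4}{3(N-2)}<1$. Young's inequality bounds
the integral by $C\|g\|_{L^{p_0}}^2=C\|F\|_{p_0}^2$.
\end{proof}

In \eqref{eq:E}, $Y_j(t)$ acts on data that vary with $t$. The
Christ--Kiselev argument handles this in a few lines.

\begin{lemma}\label{lem:CK}
Let $q_0\le q<\infty$, and let $\omega\colon[0,\infty)\to[0,B^2]$ be
continuous and nondecreasing with $\omega(0)=0$. Suppose that
$g\colon[0,\infty)\to\dot H^{s(q)}$ satisfies $g(0)=0$ and
$\|g(t)-g(t')\|_{\dot H^{s(q)}}^2\le|\omega(t)-\omega(t')|$ for all
$t,t'$. Then $\|Y_j(t)g(t)\|_q\le CB$.
\end{lemma}

\begin{proof}
By homogeneity, we may take $B=\frac12$. For $k\ge0$, let $g^k(t)$ be
the value of $g$ at the first time at which $\omega$ equals
$2^{-k}\lfloor2^k\omega(t)\rfloor$. Then $g^0=0$ and $g^k\to g$
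uniformly in $\dot H^{s(q)}$. The difference $g^k-g^{k-1}$ is constant,
with norm at most $2^{-k/2}$, on each of the intervals
$\{t:i\le2^k\omega(t)<i+1\}$, $0\le i<2^k$. Applying Lemma~\ref{lem:hom}
on each interval and adding the $q$th powers, we obtain
\[
\|Y_j(t)(g^k(t)-g^{k-1}(t))\|_q\le C\,2^{k/q-k/2}.
\]
This is summable in $k$, because $q>2$.
\end{proof}

To avoid fractional calculus, we measure $\sigma\ge0$ derivatives in $x$
by a family of operators $A_\theta$ and a measure $d\mu(\theta)$. Fix a
real radial $\chi\in C_0^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$, and
take
\begin{enumerate}[(a)]
\item for $\sigma=0$: the identity operator alone;
\item for $0<\sigma<1$: $A_\theta f=f(\cdot+\theta)-f$ and
  $d\mu=|\theta|^{-n-2\sigma}d\theta$ on $\R^n$;
\item for $\sigma=1$: $A_\theta=\p_{x_\theta}$ and the counting measure
  on $\{1,\dots,n\}$;
\item for $\sigma>1$: $A_\theta=1-\chi(D/\theta)$ and
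  $d\mu=\theta^{2\sigma-1}d\theta$ on $(0,\infty)$.
\end{enumerate}
In each case, rotation invariance and scaling show that the symbols
satisfy $\int|A_\theta(\xi)|^2d\mu=c\,|\xi|^{2\sigma}$ with
$0<c<\infty$. Therefore,
\begin{equation}\label{eq:Pl}
\int\|A_\theta f\|_{\dot H^a}^2\,d\mu=c\,\|f\|_{\dot H^{a+\sigma}}^2.
\end{equation}
For functions on $\R^{n+1}_+$, define
$[F]_{\sigma,q}=\bigl(\int\|A_\theta F\|_q^2\,d\mu\bigr)^{1/2}$.

\begin{lemma}\label{lem:Str}
Let $q_0\le q<\infty$, $\sigma=s(q)-\kappa$, and
$F\in L^{p_0}(\R^{n+1}_+)$. Then
\begin{align}
\|v\|_q+[v]_{\sigma,q_0}&\le C\bigl(\|u_0\|_{\dot H^{s(q)}}
+\|u_1\|_{\dot H^{s(q)-2\kappa}}\bigr),\label{eq:S1}\\
\|EF\|_q+[EF]_{\sigma,q_0}&\le C\,[F]_{\sigma,p_0}.\label{eq:S2}
\end{align}
In particular,
\begin{equation}\label{eq:S0}
\|EF\|_{q_0}\le C\,\|F\|_{p_0},
\end{equation}
and $v+EF$ is a weak solution of \eqref{eq:lin}.
\end{lemma}

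\begin{proof}
The bound for $\|v\|_q$ is Lemma~\ref{lem:hom}. For $[v]_{\sigma,q_0}$,
apply that lemma with exponent $q_0$ to the data $A_\theta u_0$,
$A_\theta u_1$, and use \eqref{eq:Pl}.

The dual form of Lemma~\ref{lem:hom} with exponent $q_0$ reads
\[
\Bigl\||D|^{-2\kappa}\int_0^\infty Y_j(\tau)F(\tau)\,d\tau
\Bigr\|_{\dot H^\kappa}\le C\|F\|_{p_0}.
\]
It gives a meaning to \eqref{eq:E} for all $F\in L^{p_0}$. Assume that
$[F]_{\sigma,p_0}<\infty$. For $t'<t$, apply the dual estimate to
$\one_{(t',t)}A_\theta F$, square, and integrate in $\theta$. By
\eqref{eq:Pl},
\[
\|g_j(t)-g_j(t')\|_{\dot H^{s(q)}}^2
\le C\,[\one_{(t',t)}F]_{\sigma,p_0}^2\le\omega(t)-\omega(t'),
\]
where $\omega(t)=C\,[\one_{(0,t)}F]_{\sigma,p_0}^2$. The last step uses
$(b-a)^{2/p_0}\le b^{2/p_0}-a^{2/p_0}$ for $0\le a\le b$, which holds
because $p_0<2$. The function $\omega$ is continuous by dominated
convergence, so Lemma~\ref{lem:CK} gives
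$\|EF\|_q\le C[F]_{\sigma,p_0}$. The case $q=q_0$ is \eqref{eq:S0}.
Applying \eqref{eq:S0} to $A_\theta F$ bounds $[EF]_{\sigma,q_0}$. The
last assertion follows from \eqref{eq:S0} by approximating $F$ with test
functions.
\end{proof}

We end this section with the proof of \eqref{eq:supp}.

\begin{lemma}\label{lem:supp}
Let $1<p\le p_{\conf}$. Every weak solution
$u\in L^{q_0}_{\rm loc}([0,\infty)\times\R^n)$ of \eqref{eq:main}
vanishes for $|x|>M+\phi(t)$.
\end{lemma}

\begin{proof}
Fix $t_0>0$ and $|x_0|>M+\phi(t_0)$. For $0\le T\le t_0$, let
\[
K_T=\{(t,x):0\le t\le T,\ |x-x_0|\le\phi(t_0)-\phi(t)\},\qquad
\nu(T)=\|u\|_{L^{q_0}(K_T)}.
\]
Let $F$ be a test function supported in the interior of $K_T$. Then
$\psi=E^*F$ is the smooth solution of $\p_t^2\psi-t^m\Delta\psi=F$ that
vanishes for $t\ge T$. The propagation speed of this linear equation is
$\phi'(t)$, so $\psi$ is supported in $K_T$. Also,
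$\|\psi\|_{q_0}\le C\|F\|_{p_0}$ by \eqref{eq:S0} and duality. The data
vanish on the base of $K_T$, and hence \eqref{eq:weak} gives
\[
\Bigl|\iint uF\,dxdt\Bigr|=\Bigl|\iint|u|^p\psi\,dxdt\Bigr|
\le C\,\|u\|_{L^{pp_0}(K_T)}^p\|F\|_{p_0}.
\]
Since $pp_0\le q_0$, it follows that $\nu(T)\le C\nu(T)^p$ with $C$
independent of $T$. As $\nu$ is continuous, $\nu(0)=0$, and $p>1$, this
forces $\nu\equiv0$. The interiors of the sets $K_{t_0}$ cover the
region $t>0$, $|x|>M+\phi(t)$.
\end{proof}

%% -------------------------------------------------------------------

\section{Proof of Theorem~\ref{thm2}}

Write $\cN(u)=|u|^p$ in case (i) and $\cN(u)=\pm u^p$ in case (ii). We
have $r=N(p-1)/2>q_0$ and $s=s(r)$. The number $\sigma=s-\kappa$
increases with $p$, vanishes at $p_{\conf}$, and equals $1$ at $p_*$.
Thus $0<\sigma\le1$ in case (i) and $\sigma>1$ in case (ii). Since
$\frac1{p_0}=\frac{p-1}r+\frac1{q_0}$, H\"older's inequality gives
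\begin{equation}\label{eq:Lip}
\|\cN(u)-\cN(w)\|_{p_0}\le C\bigl(\|u\|_r+\|w\|_r\bigr)^{p-1}\|u-w\|_{q_0}.
\end{equation}
The same inequality also controls smoothness.

\begin{lemma}\label{lem:non}
If $u\in L^{q_0}\cap L^r$, then
$[\cN(u)]_{\sigma,p_0}\le C\,\|u\|_r^{p-1}[u]_{\sigma,q_0}$.
\end{lemma}

\begin{proof}
For $\sigma<1$, use \eqref{eq:Lip} with $w(t,x)=u(t,x+\theta)$. For
$\sigma=1$, apply H\"older's inequality to
$\nabla\cN(u)=\cN'(u)\nabla u$. For $\sigma>1$, let $w=\chi(D/\theta)u$,
so that $\|w\|_r\le C\|u\|_r$. The spatial Fourier transform of
$\cN(w)=\pm w^p$ is supported in $B(0,2p\theta)$, whence
$A_{2p\theta}\cN(w)=0$. The operators $A_\theta$ are uniformly bounded
on $L^{p_0}$, so \eqref{eq:Lip} gives
\[
\|A_{2p\theta}\cN(u)\|_{p_0}\le C\|\cN(u)-\cN(w)\|_{p_0}
\le C\|u\|_r^{p-1}\|A_\theta u\|_{q_0}.
\]
In each case it remains to square and integrate in $\theta$.
\end{proof}

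\begin{proof}[Proof of Theorem~\ref{thm2}]
We first check that
\begin{equation}\label{eq:data}
\|u_0\|_{\dot H^s}+\|u_1\|_{\dot H^{s-2\kappa}}\le C\ve_0.
\end{equation}
Only the low frequencies of $u_1$ need attention, and only if
$s<2\kappa$. From $\hat u_1(\xi)=\int u_1(x)\chi(x/M)e^{-ix\cdot\xi}dx$
we get $|\hat u_1(\xi)|\le C_M\|u_1\|_{H^{s-2\kappa}}$ for $|\xi|\le1$.
This suffices, because $s-2\kappa>-n/2$. Note also that $v\in L^{q_0}$
by \eqref{eq:S1}, since $u_0\in\dot H^\kappa$ and
$u_1\in\dot H^{-\kappa}$. This norm of $v$ need not be small.

For $\rho>0$, let $X$ be the set of real-valued
$u\in L^{q_0}(\R^{n+1}_+)$ with
\[
\|u\|_r+[u]_{\sigma,q_0}\le\rho.
\]
By Fatou's lemma (and weak compactness if $\sigma=1$), $X$ is closed in
$L^{q_0}$. For $u\in X$, we have $\cN(u)\in L^{p_0}$ by \eqref{eq:Lip},
so $\Phi(u)=v+E\cN(u)$ lies in $L^{q_0}$. Lemma~\ref{lem:Str} with
$q=r$, Lemma~\ref{lem:non}, and \eqref{eq:data} give
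\[
\|\Phi(u)\|_r+[\Phi(u)]_{\sigma,q_0}\le C_1\ve_0+C_2\rho^p,
\]
while \eqref{eq:S0} and \eqref{eq:Lip} give, for $u,w\in X$,
\[
\|\Phi(u)-\Phi(w)\|_{q_0}\le C_2\rho^{p-1}\|u-w\|_{q_0}.
\]
Choose $\rho$ with $C_2\rho^{p-1}\le\frac12$, and then
$\ve_0=\rho/(2C_1)$. Then $\Phi$ is a contraction of $X$ in the
$L^{q_0}$ metric. Its fixed point belongs to $L^r(\R^{n+1}_+)$ and, by
Lemma~\ref{lem:Str}, is a global weak solution.
\end{proof}

%% -------------------------------------------------------------------

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \textit{Fourier
  Analysis and Nonlinear Partial Differential Equations}, Grundlehren
  Math. Wiss., vol.~343, Springer, Heidelberg, 2011.

\bibitem{CK} M.~Christ and A.~Kiselev, \textit{Maximal functions
  associated to filtrations}, J. Funct. Anal. \textbf{179} (2001),
  409--425.

\bibitem{GV} J.~Ginibre and G.~Velo, \textit{The global Cauchy problem
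  for the non linear Klein-Gordon equation}, Math. Z. \textbf{189}
  (1985), 487--505.

\bibitem{HHK} M.~Hadac, S.~Herr, and H.~Koch, \textit{Well-posedness and
  scattering for the KP-II equation in a critical space}, Ann. Inst.
  H.~Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{HWY1} D.~He, I.~Witt, and H.~Yin, \textit{On the global
  solution problem for semilinear generalized Tricomi equations, I},
  Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper
  No.~21; arXiv:1511.08722.

\bibitem{HWY2} D.~He, I.~Witt, and H.~Yin, \textit{On the global
  solution problem of semilinear generalized Tricomi equations, II},
  Pacific J. Math. \textbf{314} (2021), 29--80.

\bibitem{ILT} M.~Ikeda, J.~Lin, and Z.~Tu, \textit{Small data blow-up
  for the weakly coupled system of the generalized Tricomi equations
  with multiple propagation speeds}, arXiv:2010.03156.

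\bibitem{ISW} M.~Ikeda, M.~Sobajima, and K.~Wakasa, \textit{Test
  function method for blow-up phenomena of semilinear wave equations and
  their weakly coupled systems}, arXiv:1807.03937.

\bibitem{KT} H.~Koch and D.~Tataru, \textit{Dispersive estimates for
  principally normal pseudodifferential operators}, Comm. Pure Appl.
  Math. \textbf{58} (2005), 217--284.

\bibitem{LT} J.~Lin and Z.~Tu, \textit{Lifespan of semilinear
  generalized Tricomi equation with Strauss type exponent},
  arXiv:1903.11351.

\bibitem{LS} H.~Lindblad and C.~D.~Sogge, \textit{On existence and
  scattering with minimal regularity for semilinear wave equations},
  J. Funct. Anal. \textbf{130} (1995), 357--426.

\bibitem{RWY} Z.~Ruan, I.~Witt, and H.~Yin, \textit{Minimal regularity
  solutions of semilinear generalized Tricomi equations},
  arXiv:1608.01826.

\bibitem{Sid} T.~Sideris, \textit{Nonexistence of global solutions to
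  semilinear wave equations in high dimensions}, J. Differential
  Equations \textbf{52} (1984), 378--406.

\bibitem{STW} M.~Sobajima, K.~Tsutaya, and Y.~Wakasugi,
  \textit{Appearance of Strauss-type exponent in semilinear wave
  equations with time-dependent speed of propagation}, arXiv:2412.08834.

\bibitem{Str} R.~S.~Strichartz, \textit{Restrictions of Fourier
  transforms to quadratic surfaces and decay of solutions of wave
  equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Yag} K.~Yagdjian, \textit{Global existence for the
  $n$-dimensional semilinear Tricomi-type equations}, Comm. Partial
  Differential Equations \textbf{31} (2006), 907--944.

\bibitem{YZ} B.~Yordanov and Q.~S.~Zhang, \textit{Finite time blow up
  for critical wave equations in high dimensions}, J. Funct. Anal.
  \textbf{231} (2006), 361--374.

\bibitem{Zha} Q.~S.~Zhang, \textit{A blow-up result for a nonlinear wave
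  equation with damping: the critical case}, C. R. Acad. Sci. Paris
  S\'er.~I Math. \textbf{333} (2001), 109--114.

\end{thebibliography}
\end{document}
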